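# Coded Distributed Computing with Pre-set Data Placement: Linear Shuffling Can Lose Almost the Entire Coding Gain, and the Optimal Load Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In coded distributed computing with pre-set data placement and Reduce function assignment, only the Shuffle phase can be designed. The known schemes are linear, and their optimality has been proved only for special systems. We show that the general problem admits neither a near-optimal linear solution nor an effective exact characterization. First, for every $\epsilon>0$ we construct regular systems with $K$ nodes, $K$ files and one function per node in which a nonlinear shuffle has load at most $K^{-1+\epsilon}$, while every linear shuffle has load at least $K^{-\epsilon}$. The converse covers every block length and every finite field, ring or abelian group. The ratio of the two optimal loads never exceeds $K$, so the exponent is optimal. Second, no algorithm decides whether the optimal load is at most a given rational number. This holds with two Reduce functions and at most four copies of each file. It also holds when each node computes one function of its own.

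## I. Introduction

A MapReduce job [1] maps input files to intermediate values (IVs), shuffles the IVs among the nodes, and reduces them to outputs. The shuffle is often the bottleneck. Li *et al.* [2] showed that if each file is mapped at $r$ suitably chosen nodes out of $K$, coded multicasting lowers the communication load from $1-r/K$ to $\frac1r(1-r/K)$, and that this is optimal. Their coded distributed computing (CDC) framework was later extended to nodes with unequal resources [3]–[5], with the placement still chosen by the designer.

Wang and Wu [6] posed the problem in which the placement and the function assignment are arbitrary and given in advance. They proposed one-shot and few-shot coded transmission (OSCT and FSCT), and found sufficient conditions for these schemes to meet the lower bound of Yu *et al.* [7]. Like their predecessors, both schemes are linear. Two questions remain. Does some linear scheme always come close to the optimal load? Can the optimal load be characterized for all systems?

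### A. Main Contributions

We answer both questions in the negative.

- We prove a rank lower bound for all linear shuffles. We use it to show that the worst-case ratio between the linear optimum and the true optimum has exponent exactly one in $K$. On our placements a nonlinear scheme comes within a factor $O(K^\epsilon)$ of the tradeoff of [2], whereas linear coding improves on uncoded transmission by a factor of at most $K^\epsilon$.
- We encode almost entropic matroids exactly in pre-set systems. With a theorem of Yashfe [8], this shows that comparing the optimal load with a rational number is undecidable. It also shows that no finite linear program gives the optimal load, even for 33 nodes and two functions.

### B. Comparison with Index Coding and Network Coding

Linear codes are insufficient for general networks [9]. For index coding with $n$ messages, Lubetzky and Stav [10] obtained a gap of $n^{1-\epsilon}$ against scalar linear codes over a fixed field. Blasiak, Kleinberg and Lubetzky [11] obtained a gap of $n^{c}$, for some fixed $c>0$, against vector linear codes over every field. Undecidability results for network coding and index coding appear in [12]–[14]. Chan and Grant [15] encoded entropy functions in networks with two nested messages, and matroids were encoded in index coding in [16].

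These results do not transfer directly to MapReduce. A node knows either all IVs of a file or none, and it wants an IV from *every* file that it lacks. Hiding a message from a node therefore creates a new demand, and the new demands can cost more than the intended instance. Our constructions have to deliver all of them.

Several ingredients come from earlier work. Grouping pairs of lattice points by their sum is the idea behind the graphs of Alon, Moitra and Sudakov [17], which were applied to caching in [18]. Polynomials over different prime fields were used in [10], [19] and [20]. The factor-two conversion of a centralized linear code to a decentralized one is due to Porter and Wootters [21]. Our rank bound adapts the product inequality for a graph and its complement [22], [23]. Our two-function reduction follows the nested-message idea of [15].

Section II gives the model and Section III an example. Section IV states the results, which are proved in Sections V and VI. Section VII discusses their limits, and Section VIII concludes.

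**Notations:** $[n]=\{1,\dots,n\}$ and $(x)^+=\max\{x,0\}$. Logarithms are binary.

## II. Problem Formulation

We use the model of [6]. There are $K$ nodes, $N$ files and $Q$ Reduce functions. Node $k$ stores the files $\mathcal M_k\subseteq[N]$ and computes the functions $\mathcal W_k\subseteq[Q]$. Every file is stored somewhere, and every function is computed somewhere. The IVs that Node $k$ knows and wants are, respectively,
$$\mathcal K_k=\{v_{q,n}:q\in[Q],\ n\in\mathcal M_k\},\qquad \mathcal D_k=\{v_{q,n}:q\in\mathcal W_k,\ n\in[N]\}.$$
Node $k$ *needs* the IVs in $\mathcal D_k\setminus\mathcal K_k$. A node that stores all files is called a *master*.

**Definition 1 (Load).** In a shuffle scheme the IVs take values in a finite alphabet $\mathbb A$, with $V=\log|\mathbb A|>0$. Node $k$ broadcasts a function of $\mathcal K_k$ with values in a finite set $\mathbb B_k$. For every value of the IV array, each Node $k$ must recover $\mathcal D_k$ from $\mathcal K_k$ and the broadcasts. The load is $\sum_k\log|\mathbb B_k|/(QNV)$, and $L^*$ is its infimum over all schemes.

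By concatenating copies of a scheme, one obtains the same infimum when all alphabets consist of bit strings.

**Definition 2 (Linear scheme).** A scheme is *linear* if $\mathbb A$ and the $\mathbb B_k$ are abelian groups and the encoders are homomorphisms. The infimum of the load over such schemes is $L_{\rm lin}$.

This class contains all vector linear schemes over finite fields, rings and modules. In particular, it contains OSCT and FSCT.

**Definition 3 (Almost entropic function).** A function $g$ on the subsets of a finite set is *almost entropic* if it is a limit of joint entropy functions of finite random variables. We write $g(A|B)=g(A\cup B)-g(B)$, and say that $B$ *determines* $A$ if $g(A|B)=0$.

Almost entropic functions are polymatroids: they vanish on $\emptyset$ and are monotone and submodular. They form a closed convex cone with nonempty interior [24]. A conditional entropy is an average of entropies, so $g(\cdot|B)$ is almost entropic whenever $g$ is.

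## III. A Toy Example

Give each node–file pair an integer score, and let the node store the file when the score is a multiple of 5 or 7. Consider IVs $u_1,u_2,\dots$, where Node $i$ needs $u_i$. Let $d_{ij}$ be the score of Node $i$ with the file of $u_j$. Suppose that $d_{ii}=d$ for all $i$, and that $d<d_{ij}\le d+38$ for $i\ne j$.

Take $d=2$. The only integers in $(2,40]$ congruent to 2 modulo 13 are 15 and 28, and both are stored scores. Hence, over $\mathbb F_{13}$, the combination
$$c_i=\sum_j\big(1-(d_{ij}-2)^{12}\big)u_j$$
is $u_i$ plus IVs that Node $i$ knows. If the score matrix has rank $m$, the $c_i$ span at most $\binom{m+12}{12}$ dimensions, however many IVs there are. It suffices to deliver a basis.

For $d=8$ the prime 13 fails, because 34 is not a stored score. The prime 17 works, because 25 and 42 are stored scores. Our nonlinear scheme picks a suitable prime for each score. Our converse shows that no single group structure on the IV alphabet serves all scores well.

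## IV. Main Results

We first give a lower bound for linear schemes.

**Lemma 1.** Let $Q=K$ and $\mathcal W_k=\{k\}$. Let $Z$ be a $K\times N$ integer matrix of rank $\rho\ge1$ with $Z_{k,n}=0$ whenever $n\in\mathcal M_k$. Suppose that, for every prime $p$, at least $S$ entries of $Z$ are not divisible by $p$. Then
$$L_{\rm lin}\ge\frac{S}{\rho KN}.$$

*Proof.* Let $e:\mathbb A^{K\times N}\to\mathbb B=\prod_k\mathbb B_k$ be the joint encoder of a linear scheme. Fix a prime $p$, and let $\mathbb A_p$ and $\mathbb B_p$ be the Sylow $p$-subgroups of $\mathbb A$ and $\mathbb B$. Let $\mathcal S$ be the set of positions with $p\nmid Z_{k,n}$. Choose a basis $b^1,\dots,b^\rho$ of the lattice generated by the rows of $Z$.

For $b\in\mathbb Z^N$ and an IV array $u$, write $b\circ u=(b_nu_{q,n})_{q,n}$. On the arrays over $\mathbb A_p$ supported on $\mathcal S$, consider the homomorphism
$$u\mapsto\big(e(b^1\circ u),\dots,e(b^\rho\circ u)\big)\in\mathbb B_p^{\rho}.$$
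If $u$ is in its kernel, then $e(Z_k\circ u)=0$ for every row $Z_k$. The array $Z_k\circ u$ also vanishes on the files of Node $k$. So Node $k$ cannot distinguish it from the zero array, and correctness gives $Z_{k,n}u_{k,n}=0$ for all $n$. For $(k,n)\in\mathcal S$, multiplication by $Z_{k,n}$ is injective on $\mathbb A_p$. Thus $u=0$.

It follows that $S\log|\mathbb A_p|\le\rho\log|\mathbb B_p|$. Summing over $p$ gives $SV\le\rho\log|\mathbb B|$. ∎

### A. Linear versus Nonlinear Shuffling

**Theorem 1.** Fix $\epsilon>0$ and $\mu\in(0,1)$. For infinitely many $K$ there is a system with $N=Q=K$ and $\mathcal W_k=\{k\}$ with the following properties. Each node stores $r$ files and each file is stored at $r$ nodes, where $|r/K-\mu|\le\epsilon$, and
$$L^*\le K^{-1+\epsilon},\qquad L_{\rm lin}\ge K^{-\epsilon}.$$
Load at most $K^{-1+\epsilon}$ is achievable for every IV length, including one bit.

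*Remark 1.* The exponent is optimal. In any system, the broadcasts must carry at least as many bits as any one node needs. Uncoded transmission is linear and costs at most the sum of the $K$ needs. Hence $L_{\rm lin}\le KL^*$.

*Remark 2.* With this function assignment, every placement with computation load $r$ has $L^*\ge\frac1r(1-r/K)$ [2]. For small $\epsilon$, the placements of Theorem 1 are therefore within a factor $O(K^\epsilon)$ of the best designed placement.

### B. Undecidability of the Optimal Load

**Theorem 2.** No algorithm decides, given a system and a rational number $\lambda$, whether $L^*\le\lambda$. This remains true in each of the following classes:

(a) $Q=2$, every node computes one function, and every file is stored at no more than four nodes;

(b) $Q=K$ and $\mathcal W_k=\{k\}$ for all $k$.

For $\mathcal S\subseteq[K]$, let $N_{\mathcal S}$ be the number of files stored exactly at the nodes of $\mathcal S$.

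**Corollary 1.** For $K=33$, $Q=2$ and a suitable fixed function assignment, the traffic $QNL^*$ is not the maximum of finitely many linear forms in $(N_{\mathcal S})$. In particular, it is not the minimum of a fixed finite linear program whose right-hand side is linear in $(N_{\mathcal S})$.

### C. Comparison with Previous Works

OSCT and FSCT are optimal for homogeneous and semi-homogeneous systems, and for the three-node systems of [3]; see [6]. Theorem 1 shows that every linear refinement of them loses a factor $K^{1-o(1)}$ on some systems. This happens even when all nodes have equal storage and equal work. To our knowledge, no separation between linear and nonlinear shuffling was previously known in this model.

For $Q=1$ the problem is data exchange with helpers, which is solved by a linear program [25]. The number of functions in Theorem 2(a) is thus the smallest possible.

## V. Shuffling over Many Prime Fields (Proof of Theorem 1)

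### A. Data Placement

Choose integers $1\le\tau<T$ with $|\tau/T-\mu|\le\epsilon/2$. Choose an integer $C\ge4$ with $C^{-4}\le\epsilon$ and $6/\log(C/2)\le\epsilon$. Put $J=2C^2$, take distinct primes $p_1,\dots,p_J>2JC^4$, and set
$$P=\prod_jp_j,\qquad\theta=\sum_j\frac1{p_j}<\frac1{2C^4}.$$
These constants stay fixed. Let $m=wC^2$, where $w$ is any sufficiently large integer.

Let $\mathcal X$ be the set of vectors in $\{0,\dots,C-1\}^m$ in which each symbol occurs $m/C$ times. All these vectors have the same squared norm $\kappa<C^2m$, and
$$(C/2)^m\le C^m(m+1)^{-C}\le|\mathcal X|\le C^m.$$
The *score* of a pair $(x,y)\in\mathcal X^2$ is the inner product $\langle x,y\rangle$.

For a uniformly random residue $s$ modulo $P$, any given integer $d$ satisfies $\gcd(d-s,P)>1$ with probability at most $\theta$. We can therefore fix $s$ so that at most a fraction $\theta$ of the pairs have their score in
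$$\Lambda=\{d:0\le d<C^2m,\ \gcd(d-s,P)>1\}.$$
For large $w$,
$$|\Lambda|\le\theta C^2m+J\le w/2+J\le w.\tag{1}$$

Index both the nodes and the files by $\mathcal X\times\mathbb Z_T$, so that $K=T|\mathcal X|$. Node $(x,a)$ stores file $(y,b)$ if and only if
$$\langle x,y\rangle\in\Lambda\quad\text{or}\quad a-b\in\{1,\dots,\tau\}.\tag{2}$$
Coordinate permutations and translations of $\mathbb Z_T$ preserve this rule, and together they act transitively on nodes and on files. The placement is therefore regular, with $\tau/T\le r/K\le\tau/T+\theta$. This gives $|r/K-\mu|\le\epsilon$. The choice of $C$ also gives
$$64^m\le K^\epsilon.\tag{3}$$

### B. Transmission Strategy

*1) Grouping.* Each needed IV belongs to a node $(x,a)$ and a file $(y,b)$ that this node lacks. Group the needed IVs by the triple $(a,b,z)$, where $z=x+y$. There are at most $T^2(2C)^m$ groups.

Fix a group and write its IVs as $u_x$, $x\in\mathcal G$. Here $u_x$ comes from file $(z-x,b)$ and is needed by Node $(x,a)$. Since $\|z\|^2=2\kappa+2\langle x,z-x\rangle$, all pairs in the group have the same score $d$, and $d\notin\Lambda$. For $x,x'\in\mathcal G$,
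$$\langle x,z-x'\rangle=d+\Delta(x,x'),\qquad \Delta(x,x')=\kappa-\langle x,x'\rangle=\tfrac12\|x-x'\|^2.\tag{4}$$

*2) Choice of the field.* Consider the congruences
$$d-s+j\pi\equiv0\pmod{p_j},\qquad j\in[J],\tag{5}$$
in the unknown $\pi$. The prime $p_j$ divides neither $j$ nor $d-s$. By the Chinese remainder theorem, (5) specifies a residue class modulo $P$ that is coprime to $P$. Since $P$ is fixed, the prime number theorem for arithmetic progressions shows that, for large $m$, every such class contains a prime in $(m/2,m]$. Let $\pi$ be such a prime.

Represent each IV of the group injectively by $\lceil V/\log\pi\rceil$ symbols of $\mathbb F_\pi$. Define
$$c_x=\sum_{x'\in\mathcal G}\big(1-\Delta(x,x')^{\pi-1}\big)u_{x'},\qquad x\in\mathcal G.\tag{6}$$
By Fermat's theorem, the coefficient of $u_{x'}$ is one if $\pi\mid\Delta(x,x')$ and zero otherwise. In particular, $u_x$ has coefficient one.

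Suppose that $x'\ne x$ has coefficient one. Since $0<\Delta(x,x')<C^2m$ and $\pi>m/2$, we have $\Delta(x,x')=j\pi$ for some $j\in[J]$. By (4) and (5), $\langle x,z-x'\rangle\in\Lambda$, so Node $(x,a)$ knows $u_{x'}$. Consequently, Node $(x,a)$ can compute $c_x-u_x$ locally.

*3) Encoding and decoding.* For each $x$, the coefficient in (6) is a polynomial of degree at most $m$ in the $m$ coordinates of $x'$. The linear forms $c_x$ therefore span a space of dimension at most $\binom{2m}{m}\le4^m$. Choose a basis from among them.

For each basis element $c_x$, Node $(x,a)$ broadcasts $c_x-u_x$, and a node that stores file $(z-x,b)$ broadcasts $u_x$. All nodes then know the values of the basis elements, and hence of every $c_x$. For each $x\in\mathcal G$, Node $(x,a)$ subtracts its local value $c_x-u_x$ and obtains $u_x$.

*4) Overall communication load.* Each broadcast takes at most $V+\log m+1\le mV$ bits. Using $K\ge T(C/2)^m$ and (3), the load is at most
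$$\frac{T^2(2C)^m\cdot2\cdot4^m\cdot m}{K^2}\le\frac{2mT\,16^m}{K}\le\frac{64^m}{K}\le K^{-1+\epsilon}.$$

### C. Lower Bound for Linear Schemes

We first find $w+1$ consecutive scores that all occur often. For $0\le t\le w$, consider the pairs $(x,y)$ in which the symbol pair $(x_i,y_i)$ equals

- each of $(0,0)$ and $(1,1)$ in $w+t$ positions,
- each of $(0,1)$ and $(1,0)$ in $w-t$ positions,
- every other value in $w$ positions.

Both vectors lie in $\mathcal X$. Their score is $d_0+t$, where $d_0$ does not depend on $t$. Since $(w+t)!(w-t)!\le(2w)!\le4^w(w!)^2$, the number of these pairs is at least
$$16^{-w}\frac{m!}{(w!)^{C^2}}\ge16^{-w}C^{2m}(m+1)^{-C^2}\ge2^{-m}C^{2m}.\tag{7}$$

Let $G(d)=\prod_{\ell\in\Lambda}(d-\ell)$. By (1), its degree is at most $w$, so $G(d_0),\dots,G(d_0+w)$ are not all zero. Let $\gamma$ be their greatest common divisor. The polynomial $G/\gamma$ is integral at $w+1$ consecutive integers. By Newton's interpolation formula, it is integral at every integer. Moreover, for every prime $p$, some value $G(d_0+t)/\gamma$ with $0\le t\le w$ is not divisible by $p$.

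Let $Z$ have entry $G(\langle x,y\rangle)/\gamma$ in row $(x,0)$ and column $(y,0)$, and zeros elsewhere. By (2), $Z$ vanishes on all stored pairs. Its nonzero rows are polynomials in $y$ of degree at most $w$, so its rank is at most $4^m$. By (7), Lemma 1 applies with $S=2^{-m}C^{2m}$. Since $K\le TC^m$,
$$L_{\rm lin}\ge\frac{2^{-m}C^{2m}}{4^mT^2C^{2m}}\ge64^{-m}\ge K^{-\epsilon}.$$
This proves Theorem 1. ∎

## VI. Encoding Matroids in a Shuffle (Proof of Theorem 2)

We reduce from the following result.

**Theorem (Yashfe [8]).** No algorithm decides whether the rank function of a given finite matroid is almost entropic.

Let $h$ be a matroid rank function on a set $I$. Deleting loops and coloops does not affect whether $h$ is almost entropic, so we assume that there are none and that $I\ne\emptyset$. The dual matroid has rank function
$$h^*(S)=|S|-h(I)+h(I\setminus S).$$
Both $h$ and $h^*$ equal one on singletons.

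### A. Preliminaries

The next three lemmas are versions of standard covering and binning arguments; see [26]–[28]. They are proved in the Appendix.

**Lemma 2.** Suppose that the system has a master. Partition the IVs into blocks so that every $\mathcal K_k$ and $\mathcal D_k$ is a union of blocks, and let $\Omega$ be the set of blocks. Call an almost entropic function $g$ on $\Omega$ *admissible* if $g(B)\le|B|$ for each block $B$ and $g(\mathcal D_k|\mathcal K_k)=0$ for each $k$. Then
$$QN(1-L^*)=\max\{g(\Omega):g\text{ admissible}\}.$$

**Lemma 3.** Let $g$ be almost entropic, let $A$ be a subset of its ground set, and let $c\ge0$. Then $g$ has an almost entropic extension by an element $e$ with $g(e|S)=\min\{c,g(A|S)\}$ for every subset $S$ of the old ground set.

We call $e$ a *hash of $A$ of size $c$*. It is determined by $A$, and for each such $S$,
$$g(A|S\cup\{e\})=(g(A|S)-c)^+.\tag{8}$$

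**Lemma 4.** If $h$ is almost entropic, there is a sequence of lengths $V$ and functions $\varphi$ of a uniform vector $\xi\in(\mathbb F_2^V)^I$ along which $H(\varphi(\xi)\mid\xi_{I\setminus S})/V\to h^*(S)$ for every $S\subseteq I$.

We also need to specify a matroid by tests that use each element only three times. Let $E=\{(i,S):i\in S\subseteq I\}$. For $A\subseteq E$, let $\operatorname{pr}A\subseteq I$ be its set of first coordinates. Given a loopless matroid rank function $h_0$ on $I$, put $u(A)=h_0(\operatorname{pr}A)$. Then $u$ is almost entropic if and only if $h_0$ is. Define three partitions of $E$:

- $\mathcal P_1$ consists of the sets $E_i=\{(i,S):S\ni i\}$, for $i\in I$.
- $\mathcal P_2$ consists of the sets $E^S=\{(i,S):i\in S\}$, for $S\ne\emptyset$.
- $\mathcal P_0$ is obtained from $\mathcal P_2$ by splitting $E^S$ into singletons whenever $h_0(S)<|S|$.

Note that $u(A)=|A|$ for $A\in\mathcal P_0$.

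**Lemma 5.** If a polymatroid $f$ on $E$ satisfies $f\le u$ on $\mathcal P_1\cup\mathcal P_2$ and $f\ge u$ on $\mathcal P_0$, then $f=u$.

*Proof.* Every singleton has rank at most one by the tests in $\mathcal P_1$, and then exactly one by the tests in $\mathcal P_0$. So each element of $E_i$ determines $E_i$, and $f(A)$ depends only on $S=\operatorname{pr}A$. For $S\ne\emptyset$, let $S'$ be a maximal independent subset of $S$. Then
$$h_0(S)=|S'|\le f(E^{S'})\le f(E^S)\le h_0(S).\qquad∎$$

### B. Two Reduce Functions

A *test instance* consists of a finite set $E$, even sizes $s_j\ge0$ for $j\in E$, not all zero, and two lists of pairs $(A,c)$, called upper and lower tests. In each pair $A\subseteq E$, and $c$ is an even integer with $0\le c\le s(A):=\sum_{j\in A}s_j$. Both lists contain $(\emptyset,0)$. The instance is *satisfiable* if some almost entropic $f$ on $E$ has $f(j)\le s_j$ for all $j$, $f(A)\le c$ for all upper tests, and $f(A)\ge c$ for all lower tests.

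Put $\rho=2s(E)$. Create a batch of $s_j$ files for each $j\in E$, and the following nodes.

- For each upper test $(A,c)$, a node computes function 1. It stores the batches in $A$ and a new private batch of $(\rho+c)/2-s(A)$ files.
- For each lower test $(A,c)$, a node computes function 2. It stores the batches in $A$ and a new private batch of $\rho-c$ files.
- A master stores all batches, including the private ones, and computes function 1.

**Lemma 6.** This system has $2N(1-L^*)\ge2\rho$ if and only if the instance is satisfiable.

*Proof.* Apply Lemma 2 with two blocks per batch, one for each function. Let $a$ and $b$ denote all blocks of functions 1 and 2, respectively. Let $b_j$ be the function-2 block of batch $j\in E$, and write $b_A=\{b_j:j\in A\}$.

*Converse.* Let $g$ be admissible with $g(\Omega)\ge2\rho$, and put $f(A)=g(b_A|a)$. The node of an upper test knows $\rho+c$ IVs, and these determine $a$ and $b_A$. Hence
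$$g(a)+f(A)\le\rho+c.\tag{9}$$
The node of a lower test recovers $b$. Given $a$, its knowledge consists of $b_A$ and $\rho-c$ further IVs. Hence
$$g(b|a)\le f(A)+\rho-c.\tag{10}$$
The two empty tests give $g(a)\le\rho$ and $g(b|a)\le\rho$. These quantities sum to $g(\Omega)$, so both equal $\rho$. By (9) and (10), $f$ passes every test. Also $f(j)\le g(b_j)\le s_j$.

*Achievability.* Let elements $U_j$, $j\in E$, have a satisfying rank function $f$. Adjoin an independent element $U_0$ of rank $\rho-f(E)$, and put $U=\{U_0\}\cup\{U_j:j\in E\}$. Adjoin a further independent element $Z$ of rank $\rho$.

Create the blocks one at a time by Lemma 3, each as a hash whose size is its number of IVs. First let each $b_j$ be a hash of $\{Z,U_j\}$. Next let the private function-2 block of each lower node be a hash of $U$. Let all remaining blocks be hashes of $Z$. Call the resulting function $g$.

Consider the node of an upper test $(A,c)$. Given any collection of the $b_j$, the element $Z$ still has rank at least $\rho-s(E)=s(E)$. Each $b_j$ therefore has full rank $s_j$ given the earlier ones, and $g(b_A)=s(A)$. Since $g(b_A|Z)\le f(A)\le c$,
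$$g(Z|b_A)\le\rho+c-s(A).$$
The other blocks at this node are later hashes of $Z$, of total size $\rho+c-s(A)$. By (8), the node determines $Z$, and hence $a$.

The node of a lower test $(A,c)$ holds hashes of $Z$ of total size $s(A)+\rho-c\ge\rho$, so it determines $Z$. Since $f(j)\le s_j$, it then determines $U_j$ from $b_j$ for each $j\in A$. The remaining rank of $U$ is $\rho-f(A)\le\rho-c$, so its private hash determines $U$. This node thus determines every block.

The restriction of $g$ to the blocks is therefore admissible, and $g(\Omega)=g(\{Z\}\cup U)=2\rho$. ∎

*Proof of Theorem 2(a).* Use the partitions above with $h_0=h$, and set $s_j=2$. Take $(A,2u(A))$ as an upper test for $A\in\mathcal P_1\cup\mathcal P_2$ and as a lower test for $A\in\mathcal P_0$. Add the empty tests. By Lemma 5, applied to $f/2$, the instance is satisfiable exactly when $h$ is almost entropic. By Lemma 6, this is equivalent to $L^*\le1-\rho/N$. Each file is stored at the master and at most three other nodes. ∎

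*Proof of Corollary 1.* Let $f\ne0$ be a polymatroid on $E=[4]$ with even integer values. Set $s_j=f(j)$ and put all 16 pairs $(A,f(A))$ in both lists. The system has 33 nodes. The numbers $N_{\mathcal S}$ and $\rho$ are linear in $f$. By Lemma 6, $f$ is almost entropic exactly when $2NL^*\le2N-2\rho$.

If the traffic were a maximum of finitely many linear forms, the almost entropic cone on four elements would have the same rational points as a polyhedral cone. Both cones would be closed and convex with nonempty interior, so they would coincide. Matúš [29] proved that the former is not polyhedral. The claim about linear programs follows by duality. ∎

### C. One Function per Node

We now prove Theorem 2(b). Use the partitions above with $h_0=h^*$.

*1) Data placement.* There is one file for each $j\in E$, and there are two special files $n_1,n_2$. For each $c\in\{1,2\}$ and $A\in\mathcal P_c$ there is also a batch $F_{c,A}$. Every node computes a function of its own and stores all files except those listed below.

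| Node | Files that it lacks |
|---|---|
| Master | none |
| Owner $A$, for $A\in\mathcal P_0$ | $A\cup\{n_1,n_2\}$ |
| Tester $(c,A)$, for $c\in\{1,2\}$ and $A\in\mathcal P_c$ | $A\cup\{n_c\}\cup F_{c,A}$ |
| Carrier $(c,j)$, for $c\in\{1,2\}$ and $j\in E$ | $\{n_c\}$ |

A file $j\in E$ has three needed IVs: $x_j$ for its owner, and $y_j^1,y_j^2$ for its two testers. Let $z_j^c$ be the IV needed by Carrier $(c,j)$. Let $\Pi_c$ be the set of all needed IVs of file $n_c$, and let $\Pi=\Pi_1\cup\Pi_2$. Set
$$R=|\Pi|+2|E|,\qquad|F_{c,A}|=R-|\Pi_c|-|A|-u(A)\ge0.\tag{11}$$
We show that $QNL^*\le R$ if and only if $h$ is almost entropic. We use Lemma 2 with single IVs as blocks.

*2) Converse.* Let $g$ be admissible with $g(\Omega)\ge QN-R$. For $D\subseteq\Omega$, put $f(D)=|D|-g(D\mid\Omega\setminus D)$. For disjoint $D,D'$,
$$f(D'|D)=|D'|-g\big(D'\mid\Omega\setminus(D\cup D')\big).\tag{12}$$
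This is nonnegative and nonincreasing in $D$. So $f$ is a polymatroid, and $f(\Omega)\le R$. Admissibility and (12) give the following rule:

> If Node $k$ knows no IV in $D\cup D'$ and needs all of $D'$, then $f(D'|D)=|D'|$.

Adding the IVs of $\Pi_c$ one at a time gives $f(\Pi_c)=|\Pi_c|$. Write $x_A=\{x_j:j\in A\}$. The rule for Tester $(c,A)$ gives
$$R\ge|F_{c,A}|+|A|+|\Pi_c|+f(x_A|\Pi_c).$$
By (11) and submodularity, $f(x_A|\Pi)\le u(A)$ for $A\in\mathcal P_1\cup\mathcal P_2$. The rule for Owner $A$ gives $f(x_A|\Pi)=|A|$ for $A\in\mathcal P_0$. By Lemma 5, $f(x_A|\Pi)=u(A)$ for all $A\subseteq E$.

For $S\subseteq I$, let $\bar x_S=\{x_{(i,I)}:i\in S\}$. The function
$$h'(S)=g\big(\bar x_S\mid\Omega\setminus(\bar x_I\cup\Pi)\big)$$
is almost entropic. By (12),
$$h^*(S)=f(\bar x_S|\Pi)=|S|-h'(I)+h'(I\setminus S).$$
Taking $S=I$ gives $h'(I)=h(I)$. The other values of $S$ then give $h'=h$.

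*3) Achievability.* Suppose that $h$ is almost entropic. Take $V$ and $\varphi$ from Lemma 4, and let the IVs be independent and uniform in $\mathbb F_2^V$. Put $\xi_i=\sum_{j\in E_i}x_j$. Let $Y$ consist of

- $\varphi(\xi)$,
- the sums $z_j^c+y_j^{3-c}$, for $c\in\{1,2\}$ and $j\in E$,
- the IVs of $\Pi$ needed by owners and testers.

Apart from $\varphi(\xi)$, the tuple $Y$ has one entry for each IV in $\Pi$. Pass to a subsequence along which the joint entropies of $Y$ and the IVs, divided by $V$, converge to a function $\eta$. Then $\eta(Y)\le|I|+|\Pi|\le R$.

Let $\Phi$ be the set of needed IVs of all batches $F_{c,A}$. Under $\eta$, the element $Y$ and a node's own IVs determine all of its needed IVs outside $\Phi$:

- Carrier $(c,j)$ cancels $y_j^{3-c}$, which it knows.
- Tester $(c,A)$ stores $n_{3-c}$, so it obtains $y_j^c$ from $z_j^{3-c}+y_j^c$.
- Owner $A$ knows $\xi_{I\setminus S}$, where $S=\operatorname{pr}A$. Since $h^*(S)=|S|$, Lemma 4 shows that it determines $\xi_S$. It then subtracts the known summands to obtain $x_A$.
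- Owners and testers read their IVs in $\Pi$ directly from $Y$.

Next we check that $\eta(\{Y\}\cup\Phi\mid\mathcal K_k)\le R$ for every $k$. A node that is not a tester knows $\Phi$, so the bound on $\eta(Y)$ suffices. For Tester $(c,A)$, the conditional rank of $\varphi(\xi)$ is $u(A)$. Its other unknown entries of $Y$ are the $|\Pi_c|$ entries involving file $n_c$ and the $|A|$ sums $z_j^{3-c}+y_j^c$ with $j\in A$. It also lacks $|F_{c,A}|$ IVs of $\Phi$. By (11), these numbers total $R$.

Adjoin a hash $X$ of $\{Y\}\cup\Phi$ of size $R$. By (8), every node determines $Y$ and $\Phi$ from $X$ and its own IVs. Thus $g=\eta(\cdot|X)$ is admissible on $\Omega$, with $g(\Omega)\ge QN-R$. Lemma 2 gives $QNL^*\le R$.

The system and the threshold $R/(QN)$ are computable from $h$. This proves Theorem 2(b). ∎

## VII. Discussions and Future Works

*1) Scope of the separation.* Theorem 1 is asymptotic and needs very large $K$. Its scheme is nonlinear because it rewrites different IVs over different prime fields. The theorem does not separate general schemes from such mixtures of linear codes. It also leaves open how much coding can gain on a random placement with polynomially many files.

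*2) Approximation.* Theorem 2 concerns exact thresholds. It does not exclude an algorithm that approximates $L^*$ to a prescribed accuracy. By Lemma 2, for systems with a master such an algorithm would follow from one that approximates the almost entropic cone.

## VIII. Conclusion

On a pre-set placement, linear shuffling can lose a factor $K^{1-o(1)}$, which matches the largest possible exponent. Comparing the optimal load with a rational number is undecidable, already with two Reduce functions and four copies of each file. Effective exact characterizations, and constant-factor guarantees for linear schemes, must therefore restrict the class of systems.

## Appendix: Proofs of Lemmas 2–4

We use two facts.

*Types.* Let $g$ be almost entropic and $\delta>0$. Choose random variables with a rational joint law whose joint entropies $H$ are within $\delta$ of $g$. For a large multiple $t$ of the denominators, let $\mathcal T$ be the set of length-$t$ sequences with exactly this joint type. Under the uniform law on $\mathcal T$, given the projection on a set $S$ of variables, the projection on a set $A$ is uniform on $n_{A|S}$ values, where [28]
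$$tH(A|S)-O(\log t)\le\log n_{A|S}\le tH(A|S).\tag{13}$$
In each proof below we let $t\to\infty$ and then $\delta\to0$.

*Covering.* For a nonempty set $\mathcal C\subseteq\mathbb F_2^\ell$, some $\lceil\ell2^\ell/|\mathcal C|\rceil$ translates of $\mathcal C$ cover $\mathbb F_2^\ell$. Indeed, that many random translates leave at most $2^\ell\exp(-\ell)<1$ points uncovered in expectation.

### A. Proof of Lemma 2

Take a scheme of load $L$ with uniform independent IVs, and let $X$ be the tuple of broadcasts. Then $g=H(\cdot|X)/V$ is admissible, and $g(\Omega)\ge QN(1-L)$. The admissible functions form a compact set. So the maximum exists and is at least $QN(1-L^*)$.

Conversely, let $g$ be admissible, take $\mathcal T$ as above, and put $V=\lceil(1+\delta)t\rceil$. The projection of $\mathcal T$ on a block $B$ has at most $2^{V|B|}$ values. Relabeling these injectively embeds $\mathcal T$ in the space $\mathbb F_2^{QNV}$ of IV arrays.

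For $k=1,\dots,K$ in turn, and for each value of $\mathcal K_k$, keep only the arrays with one most frequent value of $\mathcal D_k$. By (13), each step keeps a fraction at least $2^{-2\delta t}$. The surviving set $\mathcal C$ satisfies
$$\log|\mathcal C|\ge t\big(g(\Omega)-(2K+1)\delta\big)-O(\log t).$$
On every translate of $\mathcal C$, the value of $\mathcal K_k$ determines that of $\mathcal D_k$.

Fix a covering by translates. The master broadcasts the index of a translate containing the actual array. This is a zero-error scheme using $QNV-\log|\mathcal C|+O(\log t)$ bits. Its load is at most $1-g(\Omega)/(QN)+o(1)$. ∎

### B. Proof of Lemma 3

Take the uniform law on $\mathcal T$. Let $e$ be a uniformly random function of the $A$-projection with $M=2^{\lceil ct\rceil}$ possible values. For each $S$ and each choice of the function,
$$H(e|S)\le\min\{\log M,\log n_{A|S}\}.$$
Given the $S$-projection, the expected collision probability of $e$ is at most $1/M+1/n_{A|S}$. Entropy is at least minus the logarithm of the collision probability. By Jensen's inequality, the expected deficit in the displayed bound is therefore at most one bit.

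Some choice of the function thus has total deficit, over all $S$, at most the number of subsets of the ground set. This number does not depend on $t$. Divide all entropies by $t$, use (13), and pass to the limit. ∎

### C. Proof of Lemma 4

Take $\mathcal T$ for $h$ and put $V=\lceil(1+\delta)t\rceil$. Embed $\mathcal T$ coordinatewise in $(\mathbb F_2^V)^I$ and cover this space by translates. Let $\varphi(\xi)$ be the index of the first translate containing $\xi$. With $\bar S=I\setminus S$, the covering bound and (13) give
$$\begin{aligned}H(\varphi)&\le V\big(|I|-h(I)+o(1)\big),\\ H(\xi_{\bar S}|\varphi)&\le V\big(h(\bar S)+o(1)\big),\\ H(\xi_S|\varphi,\xi_{\bar S})&\le V\big(h(I)-h(\bar S)+o(1)\big).\end{aligned}$$
Since $\varphi$ is a function of the uniform vector $\xi$,
$$H(\varphi|\xi_{\bar S})=H(\varphi)+H(\xi_{\bar S}|\varphi)-V|\bar S|=V|S|-H(\xi_S|\varphi,\xi_{\bar S}).$$
The middle expression is at most $V(h^*(S)+o(1))$, and the last is at least $V(h^*(S)-o(1))$. ∎
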